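\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tout}{\theta_{\rm out}}
\newcommand{\tin}{\theta_{\rm in}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ex}{{\rm e}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\sT}{{\sf T}}

\title{A sharp Third Law for the BTZ black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a quantitative Third Law for 3d gravity with negative cosmological constant and matter obeying the dominant energy condition. If a black hole that contains a trapped circle settles down to extremal BTZ, then its surface gravity satisfies $\int_0^v\kappa\,\dd v'\ge 2\log v-O(1)$, so it cannot decay faster than $2/v$ in advanced time. No symmetry or decay rate is assumed. The bound is sharp: for every $p>1$ we construct a spacetime obeying the dominant energy condition which contains trapped circles and settles down to extremal BTZ with $\kappa\sim 2p/v$. Thus the finite-time Third Law of McSharry, Reall and Santos can fail in infinite time, and we determine the fastest rate at which it can do so. We also remove a hypothesis from their theorem, and prove that their gluing problem for collapse to extremal BTZ, previously solved numerically for three horizon radii, has solutions for every radius and every finite order of differentiability.
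\end{abstract}

\section{Introduction}

According to the Third Law of black hole mechanics \cite{BCH,Israel}, no process of finite duration can make a non-extremal black hole extremal. Kehle and Unger showed that this is false for charged black holes in four dimensions \cite{KU}. Their gluing method has since been carried over to vacuum gravity \cite{CGRS,Czimek}, and the charged scalar fields for which it succeeds have been determined exactly \cite{Lee}. The law does hold for supersymmetric black holes if matter obeys a suitable local inequality \cite{Reall,MR}.

McSharry, Reall and Santos \cite{MRS} proved a law of this kind for the BTZ black hole \cite{BTZ}. Given the dominant energy condition, a spacelike annulus cannot join a trapped circle to an extremal BTZ horizon cross-section whose ingoing null normals converge. This theorem does not limit how closely, or how quickly, extremality can be approached. Its authors asked whether extremality can be reached in {\it infinite} time. They excluded this for an axisymmetric metric sourced by a massless scalar, assuming that the scalar decays along the horizon like a test field. In four dimensions, asymptotic formation of extremal Reissner--Nordstr\"om is studied in \cite{Sharp}, where it is excluded for a spherically symmetric scalar that obeys the mass-charge inequality and decays sufficiently quickly. A quantum mechanical limit on the approach to extremality is derived in \cite{TW}.

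In this paper we answer the question of \cite{MRS} for general matter obeying the dominant energy condition. Extremality can be reached in infinite time, but there is a universal limit on the rate.

We need some notation. Let $S$ be a spacelike circle with unit tangent $e$ and proper length element $\dd s$. Let $l$ and $n$ be its outgoing and ingoing future-directed null normals, with $g(l,n)=-2$. On an annulus, ``outgoing'' always means directed from the inner towards the outer boundary. With $\Lambda=-1/\ell^2$, set
\begin{equation}
\tout=g(e,\nabla_e l),\qquad \tin=g(e,\nabla_e n),\qquad \chi=-\tfrac12 g(n,\nabla_e l),
\end{equation}
\begin{equation}
\cE(S)=\oint_S\Big(\frac1\ell-\chi\Big)\dd s .
\end{equation}
The number $\cE$ is invariant under boosts of $l$ and $n$. Reversing $e$ changes the sign of $\chi$, and our inequalities hold for both orientations. On the BTZ horizon one orientation gives $\cE=2\pi(r_+-r_-)/\ell$, so $\cE$ measures the distance from extremality. We call a circle {\it weakly trapped} if $\tout\le0$, and {\it trapped} if in addition $\tout$ is not identically zero.

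\begin{theorem}\emph{(Quantitative Third Law for BTZ.)}\label{thm:main}
Consider a smooth 3d solution of Einstein's equation with $\Lambda=-1/\ell^2$ that obeys the dominant energy condition. Let $\cH$ be a smooth outgoing null hypersurface with coordinates $v\in[0,v_*)$ and $\varphi\sim\varphi+2\pi$, generated by $l=\partial_v$. Write $\dd s=r(v,\varphi)\dd\varphi$ on the circles $S_v$ of constant $v$. Assume that $\tin<0\le\tout$ on each $S_v$, and that $S_0$ is the outer boundary of a spacelike annulus whose inner boundary is trapped. Define
\begin{equation}\label{kappa}
\nu(v)=\max_{S_v}\frac{1/\ell+\chi}{2\pi r|\tin|},\qquad \kappa(v)=2\,\nu(v)\,\cE(S_v).
\end{equation}
Then $\nu$ and $\cE$ are positive, and there is a constant $c>0$, determined by the data on $S_0$, such that for all $v$
\begin{equation}\label{boundA}
\int_0^v\kappa\,\dd v'\ \ge\ 2\log\Big(1+c\int_0^v\nu\,\dd v'\Big)
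\end{equation}
and
\begin{equation}\label{boundB}
\cE(S_v)\ \ge\ c\,\exp\bigg(-\int_0^v\max_{S_{v'}}\Big[\Big(\frac1\ell+\chi\Big)\sqrt{\frac{\tout}{|\tin|}}\,\Big]\dd v'\bigg).
\end{equation}
\end{theorem}

We have in mind that $\cH$ is an event horizon, so that $\tout\ge0$ is the area theorem. The usual advanced time of BTZ has $r\tin=-2$. On any axisymmetric horizon with this normalization, $\kappa=r(\ell^{-2}-\chi^2)$. This is the surface gravity of the BTZ black hole with the same radius and angular momentum as $S_v$. (It need not equal the inaffinity of $l$.)

We say that $\cH$ {\it settles down to extremal BTZ} if $v_*=\infty$ and $r\to r_+$, $\chi\to1/\ell$, $r\tin\to-2$, $\tout\to0$, uniformly in $\varphi$. In that case $\nu\to1/(2\pi\ell)$ and $\cE\to0$, so we obtain the following.

\begin{corollary}\label{cor}
If $\cH$ is as in Theorem \ref{thm:main} and settles down to extremal BTZ, then
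\begin{equation}
\int_0^v\kappa\,\dd v'\ge2\log v-O(1),\qquad \limsup_{v\to\infty}v\kappa\ge2,\qquad \int_0^\infty\max_{S_v}\sqrt{\tout}\,\dd v=\infty .
\end{equation}
\end{corollary}

In particular, the Third Law extends to infinite time whenever $\tout=O(v^{-2-\epsilon})$ for some $\epsilon>0$. The test field asymptotics assumed in \cite{MRS} have $\kappa=O(v^{-2})$ and $\tout=O(v^{-3})$, so they are a special case. Our second result shows that the corollary is sharp.

\begin{theorem}\emph{(Asymptotic violation at the optimal rate.)}\label{thm:sharp}
For every $r_+>0$ and $p>1$ there is a smooth axisymmetric spacetime, with a timelike conformal boundary, whose event horizon satisfies all the hypotheses of Theorem \ref{thm:main}. Its metric on and outside the horizon converges to that of extremal BTZ with radius $r_+$, and
\begin{equation}
\kappa=\frac{2p}{v}+O(v^{-2}),\qquad \tout=\frac{p\,\ell^2}{2r_+v^2}+O(v^{-3}).
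\end{equation}
\end{theorem}

So the factor $2$ in \eqref{boundA} cannot be increased. The two sides of \eqref{boundB} decay like $v^{-1}$ and $v^{-\sqrt p}$ in these examples, so the coefficient of the integral in \eqref{boundB} is also optimal. The examples obey the dominant energy condition, but they are not derived from a particular matter Lagrangian.

Our method also strengthens the finite-time law itself (Theorem \ref{thm:finite}). It removes the assumption on the ingoing null normals. It gives a complete proof when the inner circle is only marginally trapped, a case that is sketched in \cite{MRS}. It also shows that the massless BTZ solution cannot be glued to an extremal horizon, as the numerical results of \cite{MRS} suggested.

The second main result of \cite{MRS} is that extremal BTZ can form in finite time from the collapse of a massless complex scalar. This was shown by solving a $C^3$ characteristic gluing problem numerically for $r_+/\ell=0.2$, $1$ and $10$. We solve that problem analytically in all cases.

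\begin{theorem}\emph{(Collapse to extremal BTZ.)}\label{thm:collapse}
Let $r_+/\ell>0$ and let $k$ be a positive integer. For every sufficiently large azimuthal number $m$ of the scalar field, there is a smooth profile that glues an outgoing light cone of AdS$_3$ to the horizon of extremal BTZ of radius $r_+$ to order $C^k$, with $\tin<0$ throughout.
\end{theorem}

We do not use the Witten equation. Instead we study the holonomy of the $SL(2,\mathbb R)$ connection of 3d gravity \cite{AT}. The dominant energy condition makes this holonomy move along a causal curve in the group as the loop is enlarged. This idea is due to Carroll, Farhi, Guth and Olum for point particles \cite{CFGO}, and to Menotti and Seminara for general matter, including $\Lambda<0$ \cite{MS}. We combine it with a Sturm comparison argument that starts from a trapped circle. The main new ingredient is a function $w$, built from the holonomy, whose rate of decay along a horizon is limited by the horizon geometry alone. The proof of Theorem \ref{thm:collapse} uses the Borsuk--Ulam argument of \cite{KU}; what we add there is an estimate that controls the sign of $\tin$.

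Section \ref{sec:law} proves Theorem \ref{thm:main} and the finite-time law. Sections \ref{sec:asymp} and \ref{sec:collapse} prove Theorems \ref{thm:sharp} and \ref{thm:collapse}. We close with a discussion in section \ref{sec:disc}.

\section{Third Law}\label{sec:law}

\subsection{Spinor preliminaries}

Throughout this section spacetime is smooth and time-oriented, and obeys the dominant energy condition. An {\it outward annulus} is a surface with coordinates $t\in[t_0,t_1]$ and $\varphi\sim\varphi+2\pi$ whose circles of constant $t$ are spacelike, and on which
\begin{equation}
\partial_\varphi=r\,e,\qquad \partial_t=\lambda_1l-\lambda_2n+\lambda_3e,\qquad \lambda_1,\lambda_2\ge0 .
\end{equation}
We put $u=\lambda_1l+\lambda_2n$. A spacelike annulus is an example, with $u$ timelike. A portion of $\cH$ is another, with $u=l$. The frame $(l,n,e)$ is defined on the whole annulus, and its connection one-forms are given by
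\begin{equation}
\nabla l=\omega\,l+\alpha\,e,\qquad \nabla n=-\omega\,n+\bar\alpha\,e,\qquad \nabla e=\tfrac12(\bar\alpha\,l+\alpha\,n).
\end{equation}
Thus $\omega(e)=\chi$, $\alpha(e)=\tout$ and $\bar\alpha(e)=\tin$.

We use real spinors $\psi=(\xi,\eta)^T$ in this frame, with the antisymmetric product $\langle\psi,\psi'\rangle=\xi\eta'-\eta\xi'$. The gamma matrices are
\begin{equation}
\gamma(l)=\begin{pmatrix}0&-2\\0&0\end{pmatrix},\qquad
\gamma(n)=\begin{pmatrix}0&0\\2&0\end{pmatrix},\qquad
\gamma(e)=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
A non-zero spinor determines a future-directed null vector $k$, with
\begin{equation}\label{kdef}
k=\xi^2l+\eta^2n+2\xi\eta\,e,\qquad \langle\psi,\gamma(Y)\psi\rangle=-g(k,Y).
\end{equation}
Let $\cK$ be the cone of traceless matrices $M$ such that $\langle\psi,M\psi\rangle\ge0$ for all $\psi$. Since $\langle\psi,M\psi\rangle=M_{21}\xi^2-2M_{11}\xi\eta-M_{12}\eta^2$, this means
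\begin{equation}\label{cone}
M_{21}\ge0,\qquad M_{12}\le0,\qquad M_{11}^2\le M_{21}|M_{12}|.
\end{equation}
The cone is closed and convex, and is preserved under conjugation by matrices of positive determinant. By \eqref{kdef} it contains $\gamma(Y)$ for every future-directed causal $Y$.

The supercovariant derivative \cite{AT,CH} is $D=\dd-A$, where
\begin{equation}\label{Adef}
A=A_0+\frac{\gamma}{2\ell},\qquad A_0=-\frac12\begin{pmatrix}\omega&\bar\alpha\\ \alpha&-\omega\end{pmatrix}.
\end{equation}
Here $\dd-A_0$ is the Levi-Civita spin connection. Along a circle,
\begin{equation}\label{Ae}
A(e)=\frac12\begin{pmatrix}q&-\tin\\-\tout&-q\end{pmatrix},\qquad q\equiv\frac1\ell-\chi .
\end{equation}

Define the cross product by $[\gamma(Y),\gamma(Z)]=2\gamma(Y\times Z)$. Then $e\times l=l$ and $e\times n=-n$, so $\partial_\varphi\times\partial_t=ru$. In 3d the Riemann tensor is the double dual of the Einstein tensor, and the curvature of $\dd-A_0$ evaluated on $(Y,Z)$ is $-\frac12\gamma({\rm Ein}(Y\times Z))$. The second term of $A$ adds $\gamma(Y\times Z)/(2\ell^2)$, which cancels this in AdS$_3$. Einstein's equation therefore gives
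\begin{equation}\label{F}
F\equiv[D_\varphi,D_t]=\partial_tA_\varphi-\partial_\varphi A_t-[A_t,A_\varphi]=4\pi G\,r\,\gamma\big({-T^a{}_bu^b}\big)\ \in\ \cK .
\end{equation}
The last step is the dominant energy condition.

Let $U(\varphi')\in SL(2,\mathbb R)$ denote parallel transport from $(t,\varphi)$ to $(t,\varphi')$ at fixed $t$. The holonomy based at $(t,\varphi)$ is $H=U(\varphi+2\pi)$. The matrix $Y=\partial_tU-A_t(\varphi')U+UA_t(\varphi)$ vanishes at $\varphi'=\varphi$ and satisfies $\partial_{\varphi'}Y=A_\varphi Y+FU$. Solving this equation gives the variation formula of \cite{MS}:
\begin{equation}\label{dH}
\partial_tH-[A_t,H]=HN,\qquad N=\int_\varphi^{\varphi+2\pi}U^{-1}FU\,\dd\varphi'\ \in\ \cK .
\end{equation}
We also have $e(H)=[A(e),H]$.

\subsection{Quasilocal quantities}

The next theorem describes the holonomy of a circle that lies outside a trapped one. It is proved in section \ref{sec:bpsproof}.

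\begin{theorem}\label{thm:bps}
Suppose that $S$ can be reached from a trapped circle through finitely many outward annuli, and that $\tin<0\le\tout$ on $S$. Then the following hold for each orientation of $S$.

(a) $\displaystyle\cE(S)>\oint_S\sqrt{-\tin\tout}\,\dd s$.

(b) ${\rm tr}\,H\ge2$, and the entries of the Cayley transform
\begin{equation}\label{X}
X=(H-1)(H+1)^{-1}=\frac{H-H^{-1}}{2+{\rm tr}\,H}\equiv\begin{pmatrix}x&b\\-a&-x\end{pmatrix}
\end{equation}
satisfy $a\ge0$, $b>0$ and $x>\sqrt{ab}$ at every point of $S$. If $\tout\equiv0$ then $a\equiv0$. Otherwise $a>0$ everywhere on $S$.
\end{theorem}

Taken for both orientations, (a) says that $\oint(1/\ell-\sqrt{-\tin\tout})\,\dd s>|\oint\chi\,\dd s|$. This is a strict BPS inequality for the 3d analogue of the Kijowski--Liu--Yau energy \cite{Kij,LY}.

For a circle as in Theorem \ref{thm:bps} we define the positive, boost-invariant function
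\begin{equation}
w=x-\sqrt{ab}.
\end{equation}

\begin{lemma}\label{lem:w}
Under the assumptions of Theorem \ref{thm:bps}:

(i) $4w\le\cE(S)$ everywhere on $S$;

(ii) $\oint_S|\tin|\sqrt{a/b}\,\dd s\le\cE(S)$;

(iii) $a/b=\tout/|\tin|$ at every critical point of $w$ on $S$.
\end{lemma}

\noindent{\it Proof.} The eigenvalues of $H$ are constant on $S$. Write them as $\ex^{\pm\sigma/2}$ with $\sigma\ge0$. Those of $X$ are then $\pm\tau$, where $\tau=\sqrt{x^2-ab}=\tanh(\sigma/4)$. Hence $w\le\tau\le\sigma/4$.

Let $\psi$ be an eigenvector of $H$ with eigenvalue $\ex^{\sigma/2}$, parallel transported around $S$. It is an eigenvector of $X$ at each point, so $a\xi^2+2x\xi\eta+b\eta^2=0$. This forces $\xi\neq0$ and $\eta/\xi\le0$. By \eqref{Ae},
\begin{equation}
e(\log|\xi|)=\tfrac12\big(q+|\tin|\,\eta/\xi\big)\le\tfrac12q .
\end{equation}
Integration around $S$ gives $\sigma\le\cE$, which proves (i).

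Two components of $e(X)=[A(e),X]$ are
\begin{equation}\label{eX}
e(b)=q\,b-|\tin|\,x,\qquad e(x)=\tfrac12\big(b\,\tout-a\,|\tin|\big).
\end{equation}
Dividing the first by $b$ and integrating gives $\cE=\oint|\tin|(x/b)\,\dd s$. Since $x/b>\sqrt{a/b}$, this proves (ii). Finally $x=\frac12(w+\tau^2/w)$ with $\tau$ constant, so $e(w)=0$ implies $e(x)=0$. The second equation of \eqref{eX} then gives (iii). \hfill$\square$

\subsection{Proof of the Third Law}

We now prove Theorem \ref{thm:main}. Theorem \ref{thm:bps} applies to each $S_v$. Put $P=1/\ell+\chi$. Part (a) gives $\cE>0$ and, for the opposite orientation, $\oint P\,\dd s>0$. Hence $\nu>0$.

The generators of $\cH$ are geodesics, so $\alpha(l)=0$. Since $[l,e]$ is parallel to $e$, we have $\bar\alpha(l)=-g(n,\nabla_le)=-g(n,\nabla_el)=2\chi$. Therefore
\begin{equation}\label{Av}
A_v=\begin{pmatrix}-\omega(l)/2&-P\\0&\omega(l)/2\end{pmatrix}.
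\end{equation}
Now differentiate $X=1-2(H+1)^{-1}$. Using \eqref{dH} and the identity $(H+1)^{-1}H=(H+1)/(2+{\rm tr}\,H)$, valid in $SL(2,\mathbb R)$, we find
\begin{equation}
\partial_vX-[A_v,X]=M,\qquad M=\frac{2}{2+{\rm tr}\,H}\,(H+1)N(H+1)^{-1}.
\end{equation}
Because $\det(H+1)=2+{\rm tr}\,H>0$, we have $M\in\cK$. In components,
\begin{equation}\label{comp}
\partial_vx=Pa+M_{11},\qquad \partial_va=\omega(l)a-M_{21},\qquad \partial_vb=-\omega(l)b+2Px-|M_{12}|.
\end{equation}
Where $a>0$, these combine to give
\begin{equation}
\partial_vw=-P\sqrt{\frac ab}\;w+\bigg[M_{11}+\frac12\sqrt{\frac ab}\,|M_{12}|+\frac12\sqrt{\frac ba}\,M_{21}\bigg].
\end{equation}
The bracket contains all of the matter terms, and it is non-negative by \eqref{cone}. We conclude that, along every generator,
\begin{equation}\label{key}
\partial_v\log w\ \ge\ -P\sqrt{a/b}.
\end{equation}

It remains to consider circles on which $a\equiv0$, that is, $\tout\equiv0$. Raychaudhuri's equation gives $\partial_v\tout\le\omega(l)\tout$. As $\tout\ge0$, such circles, if there are any, fill an interval $[v_1,v_*)$. On this interval \eqref{comp} gives $M_{21}=0$. Then $M_{11}=0$ by \eqref{cone}, so $\partial_vw=\partial_vx=0$ and \eqref{key} still holds. Since $w$ is continuous at $v_1$, the estimates below can be integrated on $[0,v_1)$ and $[v_1,v_*)$ separately and then combined.

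Set $c=4\min_{S_0}w$. By definition $P\le2\pi\nu\,r|\tin|$. Averaging \eqref{key} over $\varphi$ and using Lemma \ref{lem:w}(ii),
\begin{equation}
\frac{\dd}{\dd v}\oint\log w\,\frac{\dd\varphi}{2\pi}\ \ge\ -\nu\oint|\tin|\sqrt{a/b}\,\dd s\ \ge\ -\nu\,\cE=-\frac\kappa2 .
\end{equation}
Let $I(v)=\frac12\int_0^v\kappa\,\dd v'$. Integrating and using Lemma \ref{lem:w}(i) gives $\cE\ge c\,\ex^{-I}$. Hence $\dd(\ex^I)/\dd v=\nu\cE\ex^I\ge c\nu$, and a further integration gives \eqref{boundA}.

For \eqref{boundB}, consider $\min_{S_v}\log w$. This is locally Lipschitz in $v$ on each of the two intervals. Wherever it is differentiable, its derivative equals $\partial_v\log w$ at a point where the minimum is attained. By \eqref{key} and Lemma \ref{lem:w}(iii), this derivative is at least $-\max_{S_v}\big(P\sqrt{\tout/|\tin|}\big)$. Integrating and using Lemma \ref{lem:w}(i) gives \eqref{boundB}. \hfill$\square$

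\subsection{Proof of Theorem \ref{thm:bps}}\label{sec:bpsproof}

Write $\psi=|\psi|(\cos\vartheta,\sin\vartheta)^T$ with $\vartheta\in\mathbb R$ continuous. If $\psi$ is parallel along a circle then, by \eqref{Ae},
\begin{equation}\label{angle}
e(\vartheta)=-\tfrac12\tout\cos^2\vartheta+\tfrac12\tin\sin^2\vartheta-q\sin\vartheta\cos\vartheta .
\end{equation}
We call $\vartheta(\varphi+2\pi)-\vartheta(\varphi)$ the {\it gain} of the solution. Its sign does not depend on $\varphi$, because $\vartheta(\cdot+2\pi)$ is also a solution and distinct solutions cannot meet. Its sign is also boost invariant, because a boost acts on $\vartheta$ by an increasing map that is periodic in $\varphi$. We will use two elementary facts.

\begin{itemize}
\item[(G1)] Suppose that the right side of \eqref{angle}, evaluated at a constant angle $\vartheta_0$, is a function $z\ge0$ on the circle. Then any solution that passes through $\vartheta_0$ has non-negative gain. The gain is zero if and only if $z\equiv0$, and then $\vartheta\equiv\vartheta_0$. The same holds with the signs reversed. This is because $\vartheta-\vartheta_0$ obeys a linear first order equation with source $z$.

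\item[(G2)] If one solution has zero gain, then $H$ has a positive eigenvalue, and the gain of any solution has the sign of $\langle\psi,H\psi\rangle$. Indeed, the periodic solution and its translates by multiples of $\pi$ confine all gains to $(-\pi,\pi)$, and $\langle\psi,H\psi\rangle$ is a positive multiple of the sine of the gain.
\end{itemize}

\begin{lemma}\label{lem:mono}
On an outward annulus, let $\psi\neq0$ be parallel along the curve $\varphi=0$, and extend it to $0\le\varphi\le2\pi$ by parallel transport along each circle. Let $\delta(t)=\vartheta(t,2\pi)-\vartheta(t,0)$. If $\delta(t_0)>0$ then $\delta(t_1)>0$. If $\delta(t_0)\ge0\ge\delta(t_1)$ then $\delta\equiv0$ and $D_t\psi\equiv0$.
\end{lemma}

\noindent{\it Proof.} We have $D_\varphi D_t\psi=F\psi$, and so $\partial_\varphi\langle\psi,D_t\psi\rangle=\langle\psi,F\psi\rangle\ge0$. Also
\begin{equation}
\partial_t\vartheta=|\psi|^{-2}\langle\psi,A_t\psi\rangle+|\psi|^{-2}\langle\psi,D_t\psi\rangle .
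\end{equation}
The first term on the right is the same smooth function of $(t,\vartheta)$ at $\varphi=0$ and at $\varphi=2\pi$. Hence, for some continuous function $C(t)$,
\begin{equation}
\delta'=C\,\delta+|\psi(t,2\pi)|^{-2}\int_0^{2\pi}\langle\psi,F\psi\rangle\,\dd\varphi .
\end{equation}
So $\ex^{-\int C}\delta$ is non-decreasing, which gives the first claim. In the second case it gives $\delta\equiv0$ and $\langle\psi,F\psi\rangle\equiv0$. The bilinear form $\langle\cdot,F\cdot\rangle$ is symmetric and positive semidefinite, so $F\psi=0$. Thus $D_t\psi$ is parallel along each circle. It vanishes at $\varphi=0$, so it vanishes everywhere. \hfill$\square$

\medskip
We can now prove (a). On a trapped circle, (G1) with $\vartheta_0=0$ gives a solution with positive gain. By Lemma \ref{lem:mono} there is also one on $S$. On $S$ the right side of \eqref{angle} is non-positive at every multiple of $\pi/2$, so by (G1) this solution never takes such a value. Therefore $y=\tan\vartheta$ is finite and has a fixed sign $\varsigma=\pm1$. Equation \eqref{angle} gives
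\begin{equation}
\frac{e(y)}{|y|}=-\frac12\Big(\frac{\tout}{|y|}+|\tin||y|\Big)-\varsigma q\ \le\ -\sqrt{-\tin\tout}-\varsigma q .
\end{equation}
The integral of the left side around $S$ is positive, because the gain is positive. Hence
\begin{equation}\label{signed}
-\varsigma\,\cE(S)>\oint_S\sqrt{-\tin\tout}\,\dd s\ge0 .
\end{equation}

To determine $\varsigma$ we vary the cosmological constant. For $0<\ell'\le\ell$, the same metric solves Einstein's equation with $\Lambda=-1/\ell'^2$ and
\begin{equation}
8\pi G\,T'_{ab}=8\pi G\,T_{ab}-(\ell'^{-2}-\ell^{-2})\,g_{ab}.
\end{equation}
This tensor also obeys the dominant energy condition. So \eqref{signed} shows that $\oint(1/\ell'-\chi)\dd s$ is non-zero for all $\ell'\in(0,\ell]$. It is continuous in $\ell'$ and positive for small $\ell'$, hence positive at $\ell'=\ell$. Thus $\varsigma=-1$, and (a) follows.

For (b), choose any base point on $S$. The solution starting at $\vartheta=\pi/2$ has negative gain by (G1). Another solution has positive gain, so by continuity one has zero gain. By (G2), ${\rm tr}\,H\ge2$ and every gain has the sign of
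\begin{equation}
\langle\psi,X\psi\rangle=\frac{2\langle\psi,H\psi\rangle}{2+{\rm tr}\,H}=-\big(a\xi^2+2x\xi\eta+b\eta^2\big).
\end{equation}
Taking $\vartheta=\pi/2$ gives $b>0$. Taking $\vartheta=0$ and using (G1) gives $a\ge0$, with equality exactly when $\tout\equiv0$. The solution with positive gain has $\xi\eta<0$, since $\varsigma=-1$. For this solution
$2x|\xi\eta|>a\xi^2+b\eta^2\ge2\sqrt{ab}\,|\xi\eta|$, and so $x>\sqrt{ab}$. \hfill$\square$

\subsection{The Third Law in finite time}

Case (i) of the next theorem is Theorem 1.1 of \cite{MRS} without its assumption that $\tin<0$ on $S$.

\begin{theorem}\label{thm:finite}
Let $\Sigma$ be a spacelike annulus with inner boundary $T$ and outer boundary $S$. Suppose that either (i) $T$ is weakly trapped, or (ii) $\frac12(\tout-\tin)+|\chi|\le1/\ell$ on $T$ for some choice of boost. Then the data $(\dd s,\tout,\tin,\chi)$ on $S$ are not those of any cross-section of the future horizon of extremal BTZ. In case (ii), the same is true if $\Sigma$ is an outgoing null hypersurface.
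\end{theorem}

\noindent{\it Proof.} Orient the extremal horizon so that $q=0$ on its axisymmetric cross-sections. These have $\tout=0$ and $\tin<0$, so \eqref{Ae} gives
\begin{equation}\label{unip}
H=\begin{pmatrix}1&h\\0&1\end{pmatrix},\qquad h>0 .
\end{equation}
Any other cross-section is joined to an axisymmetric one by a portion of the horizon. There $F=0$, and $A$ is upper triangular along the generators. By \eqref{dH}, the form \eqref{unip} holds on every cross-section.

Suppose that $S$ carries such data. Then $\vartheta\equiv0$ solves \eqref{angle} on $S$. By (G2), every gain on $S$ has the sign of $-h\eta^2\le0$.

On $T$, put $\vartheta_0=0$ in case (i) and $\vartheta_0=-\pi/4$ in case (ii). In both cases the right side of \eqref{angle} is non-negative at $\vartheta_0$. Apply Lemma \ref{lem:mono} to a spinor that starts on $T$ at angle $\vartheta_0$. We find that $\psi$ is parallel on $\Sigma$ and that all its gains vanish. Therefore $\vartheta\equiv\vartheta_0$ on $T$ and $\eta\equiv0$ on $S$. By \eqref{unip}, $\psi$ is periodic on $S$, and hence on all of $\Sigma$.

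Let $k$ be the null vector \eqref{kdef}. Since $g(k,e)=2\xi\eta$,
\begin{equation}\label{circ}
\oint_Tk^\flat\le0=\oint_Sk^\flat .
\end{equation}
The Levi-Civita derivative of $\psi$ along a vector $Y$ tangent to $\Sigma$ is $\gamma(Y)\psi/(2\ell)$. Hence \eqref{kdef} gives $g(\nabla_Yk,Z)=-g(k,Y\times Z)/\ell$, and so
\begin{equation}
\dd k^\flat(\partial_t,\partial_\varphi)=\frac{2r}{\ell}\,g(k,u).
\end{equation}
If $\Sigma$ is spacelike then $u$ is timelike and this is negative. Stokes' theorem then contradicts \eqref{circ}. If $\Sigma$ is null then $A$ is upper triangular along its generators. So $\eta=0$ on $S$ implies $\eta=0$ on $T$, which contradicts $\vartheta_0=-\pi/4$. \hfill$\square$

\medskip
Condition (ii) holds on every circle of axisymmetry with $r>r_+$ in a BTZ solution with $r_+\ge r_-\ge0$. In the frame with $\tout=-\tin$ it is just the inequality $(r^2-r_+^2)(r^2-r_-^2)\le(r^2-r_+r_-)^2$. The case $r_\pm=0$ proves that massless BTZ cannot be glued to an extremal future horizon.

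\section{Asymptotically extremal solutions}\label{sec:asymp}

In this section we prove Theorem \ref{thm:sharp}. We set $\ell=1$ and $r_+=1$. Other radii are obtained by multiplying $r$ by $r_+$, dividing $v$ and $\phi$ by $r_+$, and giving the new angle period $2\pi$. This does not affect the local geometry or the product $v\kappa$.

\subsection{Einstein's equation}

Consider the ingoing metric
\begin{equation}\label{metric}
\dd s^2=-\ex^{2\beta}f\,\dd v^2+2\ex^\beta\dd v\,\dd r+r^2(\dd\phi-W\dd v)^2,\qquad W=\int_r^\infty\frac{2j\,\ex^\beta}{r'^3}\,\dd r',
\end{equation}
where $f$ and $\beta$ depend on $(v,r)$ and $j$ depends only on $v$. Extremal BTZ has $\beta=0$, $j=1$ and $f=(r-1/r)^2$. We use the frame
\begin{equation}
L=\ex^{-\beta}(\partial_v+W\partial_\phi)+\tfrac12f\,\partial_r,\qquad \Lb=-\partial_r,\qquad e=\pm r^{-1}\partial_\phi,
\end{equation}
for which $g(L,\Lb)=-1$. The sign is chosen so that $\chi=j/r^2$.

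Let $A,B$ be indices on the 2d orbit space, with scalar curvature $R_2$. The Kaluza--Klein formulae for the Einstein tensor are
\begin{equation}
G_{AB}=\frac{g_{AB}\Box r-\nabla_A\nabla_Br}{r}+\frac{j^2}{r^4}g_{AB},\qquad G_{Ae}=\pm\frac{\epsilon_A{}^B\partial_Bj}{r^2},\qquad G_{ee}=-\frac{R_2}2-\frac{3j^2}{r^4}.
\end{equation}
We define the matter by $\sT_{ab}\equiv8\pi GT_{ab}=G_{ab}-g_{ab}$. With subscripts $v,r$ denoting derivatives, its components are
\begin{equation}\label{T}
\begin{aligned}
&\sT_{\Lb\Lb}=\frac{\beta_r}{r},\qquad \sT_{\Lb e}=0,\qquad |\sT_{Le}|=\frac{\ex^{-\beta}|j_v|}{r^2},\\
&\sT_{LL}=\frac1{2r}\Big(-\ex^{-\beta}f_v+\tfrac12f^2\beta_r\Big),\qquad
\sT_{L\Lb}=1-\frac{j^2}{r^4}-\frac{f_r+f\beta_r}{2r},\\
&\sT_{ee}=\tfrac12f_{rr}-1-\frac{3j^2}{r^4}+\tfrac32f_r\beta_r+f(\beta_{rr}+\beta_r^2)+\ex^{-\beta}\beta_{vr}.
\end{aligned}
\end{equation}

The dominant energy condition says that $\sT$ is non-negative on every pair of future-directed null vectors. Up to scale, these vectors are $k_y=L+ye+\frac12y^2\Lb$ and the limiting direction $\Lb$. We have
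\begin{equation}
\begin{aligned}
\sT(k_y,k_z)={}&\sT_{LL}+(y+z)\sT_{Le}+\tfrac14(y+z)^2(\sT_{L\Lb}+\sT_{ee})\\
&+\tfrac14(y-z)^2(\sT_{L\Lb}-\sT_{ee})+\tfrac14y^2z^2\,\sT_{\Lb\Lb}.
\end{aligned}
\end{equation}
So it is sufficient to arrange the open conditions
\begin{equation}\label{DEC}
\beta_r>0,\qquad |\sT_{ee}|<\sT_{L\Lb},\qquad \sT_{Le}^2<\sT_{LL}\,(\sT_{L\Lb}+\sT_{ee}).
\end{equation}

\subsection{The exterior}

Fix $p>1$. Since $(p+1)^2>4p$, we can choose $\lambda\in(0,1)$ so close to $1$ that
\begin{equation}\label{lambda}
\frac{(p+1)^2}{4p}\cdot\frac{1+3\lambda}{2(1+\lambda)}>1 .
\end{equation}
Let $K=242(p+1)$ and define
\begin{equation}\label{ansatz}
\begin{gathered}
r_H=1-\frac p{2v},\qquad j=1-\frac{2p}v,\qquad \beta=\frac K{v^2}\Big(\frac1{r_H^2}-\frac1{r^2}\Big),\\
f=r^2+\frac{j^2}{r^2}-\frac{2(p+1)}{v}\,\frac{r-\lambda/r}{1+\lambda}-\mu(v).
\end{gathered}
\end{equation}
The function $\mu(v)=2+O(1/v)$ is fixed by requiring $f(v,r_H)=p/v^2$. This value equals $2\,\dd r_H/\dd v$, so $\cH=\{r=r_H(v)\}$ is null and is generated by $L$.

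We claim that \eqref{DEC} holds in ${\cal R}=\{v\ge v_0,\ r\ge r_H\}$ if $v_0$ is large enough. All error terms below are uniform in ${\cal R}$.

First, $\beta_r=2K/(v^2r^3)>0$ and $0\le\beta=O(v^{-2})$. The terms of $\sT_{L\Lb}$ and $\sT_{ee}$ that contain $\beta$ are $O(v^{-2}r^{-2})$. Therefore
\begin{equation}\label{pm}
\begin{aligned}
\sT_{L\Lb}+\sT_{ee}&=\frac{p+1}{(1+\lambda)vr}\Big(1+\frac{3\lambda}{r^2}+O(1/v)\Big),\\
\sT_{L\Lb}-\sT_{ee}&=\frac{p+1}{(1+\lambda)vr}\Big(1-\frac{\lambda}{r^2}+O(1/v)\Big).
\end{aligned}
\end{equation}
Both are positive for large $v$, since $\lambda<1$. This is the second condition in \eqref{DEC}.

Next we bound $\sT_{LL}$ from below. On $\cH$ we have $f_r=2(p-1)/v+O(v^{-2})$. Differentiating $f(v,r_H)=p/v^2$ then gives
\begin{equation}
-f_v\big|_\cH=\frac{2p}{v^3}+\frac{p}{2v^2}f_r\big|_\cH=\frac{p(p+1)}{v^3}+O(v^{-4}).
\end{equation}
Away from $\cH$ we use
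\begin{equation}
-v^2f_{vr}=\frac{8pj}{r^3}-2(p+1)\,\frac{1+\lambda/r^2}{1+\lambda}.
\end{equation}
For $r_H\le r\le6/5$ and large $v$ this is positive, because $8p(5/6)^3>4p>2(p+1)$. So $-f_v\ge-f_v|_\cH$ in this range. For $r\ge6/5$ it is at least $-2(p+1)$, so
\begin{equation}
-f_v\ge-f_v|_\cH-\frac{2(p+1)r}{v^2}.
\end{equation}
In the same range $f/r^2=(1-r^{-2})^2+O(1/v)\ge1/11$, and so $\frac12f^2\beta_r\ge Kr/(121v^2)=2(p+1)r/v^2$. This compensates for the negative term. Thus, throughout ${\cal R}$,
\begin{equation}
\sT_{LL}\ge\frac{p(p+1)}{2rv^3}\big(1+O(1/v)\big).
\end{equation}
Combining this with \eqref{pm} and $\sT_{Le}^2\le4p^2/(v^4r^4)$, we get
\begin{equation}
\frac{\sT_{LL}(\sT_{L\Lb}+\sT_{ee})}{\sT_{Le}^2}\ge\frac{(p+1)^2}{4p}\cdot\frac{r^2+3\lambda}{2(1+\lambda)}\,\big(1+O(1/v)\big).
\end{equation}
By \eqref{lambda} this exceeds $1$ for large $v$. The claim follows.

The metric $r^{-2}\dd s^2$ extends smoothly in the coordinate $1/r$ to a timelike conformal boundary. In ${\cal R}$ we have $f_{rr}\ge2$, and $f_r>0$ on $\cH$. So along an integral curve of $L$,
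\begin{equation}
\frac{\dd(r-r_H)}{\dd v}=\tfrac12\big(\ex^\beta f-f|_\cH\big)\ge\tfrac12(r-r_H)^2 .
\end{equation}
Every point with $r>r_H$ can therefore send a light ray to the boundary. No future-directed causal curve crosses the null hypersurface $\cH$ outwards. Hence $\cH$ is the event horizon.

By \eqref{ansatz}, the metric converges as $v\to\infty$ to extremal BTZ, with all derivatives, uniformly on bounded ranges of $r$. On $\cH$ we have $l=L$, $n=2\Lb$ and $r\tin=-2$, and
\begin{equation}
\tout=\frac{p}{2v^2r_H}>0,\qquad \kappa=r_H-\frac{j^2}{r_H^3}=\frac{2p}v+O(v^{-2}).
\end{equation}

\subsection{The trapped circle}

It remains to extend the metric inside the horizon so that it contains a trapped circle. Consider the ingoing null segment
\begin{equation}
{\cal I}=\{v=v_0,\ r_0\le r\le r_H(v_0)\},\qquad r_0=\sqrt{j(v_0)}=1-p/v_0+O(v_0^{-2}).
\end{equation}
We keep $j(v)$ and the values of $\beta$ on ${\cal I}$. We choose new values of $f$, $\beta_v$ and $f_v$ on ${\cal I}$, in that order, each agreeing with \eqref{ansatz} near $r_H$.

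First choose a smooth function $\rho>0$ on ${\cal I}$ that equals the old $\sT_{L\Lb}$ near $r_H$. Define $f$ by solving $\sT_{L\Lb}=\rho$ inwards from $r_H$. By \eqref{T} this equation is
\begin{equation}
\partial_r(\ex^\beta f)=\ex^\beta\big[\partial_r(r-j/r)^2-2r\rho\big].
\end{equation}
The function $r-j/r$ increases from $0$ at $r_0$ to $p/v_0+O(v_0^{-2})$ at $r_H$, and $\beta=O(v_0^{-3})$ on ${\cal I}$. Hence
\begin{equation}
\ex^\beta f\big|_{r_0}=\frac{p-p^2}{v_0^2}+O(v_0^{-3})+2\int_{r_0}^{r_H}\ex^\beta r\rho\,\dd r .
\end{equation}
Since $p>1$, this is negative if we take $v_0$ large and then choose $\rho$ with a sufficiently small integral.

Next, \eqref{T} shows that $\beta_v$ enters only $\sT_{ee}$, through $\beta_{vr}$. We choose it so that $|\sT_{ee}|<\rho$ on ${\cal I}$. Finally, $f_v$ enters only $\sT_{LL}$. We choose it negative enough that the last inequality of \eqref{DEC} holds on ${\cal I}$. Neither step requires a change near $r_H$, where \eqref{DEC} already holds.

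These values are realized by adding $f_1(r)+(v-v_0)f_2(r)$ to $f$ and $(v-v_0)\beta_1(r)$ to $\beta$, where the smooth functions $f_1,f_2,\beta_1$ are supported in $r<r_H(v_0)$. Since $r_H$ is increasing, the metric near ${\cal R}$ is unchanged. The conditions \eqref{DEC} now hold on ${\cal R}\cup{\cal I}$, and hence on a small open neighbourhood of this set. That neighbourhood is our spacetime.

For small $\epsilon>0$ it contains the annulus $v=v_0-\epsilon(r_H(v_0)-r)$ with $r_0\le r\le r_H(v_0)$. This is spacelike because $2\epsilon\ex^\beta-\epsilon^2\ex^{2\beta}f>0$. Its outer boundary lies on $\cH$. On its inner boundary $\tout=f/(2r)<0$, so this boundary is trapped. After shifting $v$ by $v_0$, all the assertions of Theorem \ref{thm:sharp} hold. \hfill$\square$

\section{Formation of extremal BTZ in gravitational collapse}\label{sec:collapse}

\subsection{Characteristic gluing}

We first state the gluing problem, as formulated in sections 3.1 and 3.2 of \cite{MRS}. The Lagrangian is proportional to $R+2/\ell^2-2\nabla_a\Phi\nabla^a\bar\Phi$, units are such that $8G=1$, and
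\begin{equation}
\dd s^2=-\Omega^2\dd U\dd V+r^2(\dd\varphi-W_U\dd U)^2,\qquad \Phi=\ex^{{\rm i}m\varphi}\,\Xi(U,V).
\end{equation}
The gluing takes place on a segment $0\le V\le1$ of constant $U$, on which $\Omega=1$. The free datum is the profile $\Xi(V)$, which we take to be smooth with compact support in $(0,1)$. Let $J$ be the Komar angular momentum, let $Z=\partial_Ur$, and let a prime denote $\partial_V$. The equations along the segment are
\begin{align}
r''&=-2|\Xi'|^2r, & &r(1)=r_+,\quad r'(1)=0,\label{ray}\\
J'&=4m\,r\,{\rm Im}(\bar\Xi\,\Xi'), & &J(0)=0,\label{Jeq}\\
Z'&=\frac{J^2}{8r^3}+\frac{m^2|\Xi|^2}{2r}-\frac r{2\ell^2}, & &Z(0)=-\frac{1+r(0)^2/\ell^2}{4r'(0)}.\label{Zeq}
\end{align}
The conditions at $V=0$ express the matching to AdS$_3$. The remaining $U$-derivatives of the fields are found one after another from linear transport equations, starting from their AdS$_3$ values. As long as $r>0$, the coefficients and sources of these equations are smooth functions of the quantities already determined.

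The profile solves the $C^k$ gluing problem if
\begin{equation}\label{glue}
r>0\ \ {\rm and}\ \ Z<0\ \ {\rm on}\ [0,1],\qquad J(1)=\frac{2r_+^2}\ell,\qquad \partial_U^i\Xi(1)=0\quad(1\le i\le k).
\end{equation}
The other matching conditions then follow from the constraints and the residual gauge freedom. Theorem \ref{thm:collapse} is the assertion that \eqref{glue} can be satisfied. The passage from such data to a collapse spacetime is described in \cite{KU,MRS}, and we do not repeat it.

\subsection{Proof of Theorem \ref{thm:collapse}}

Choose real functions $g_0,\dots,g_{2k}\in C_c^\infty(0,1)$ that are orthonormal in $L^2$. For a unit vector $\zeta\in S^{2k}$ put $g_\zeta=\sum_i\zeta_ig_i$, and let $\Gamma=\max_\zeta\|g_\zeta'\|_{L^2}^2$. Fix a frequency $\omega>0$ with
\begin{equation}\label{freq}
\frac\Gamma{\omega^2}<\frac{\ell^2}{r_+^2}.
\end{equation}
We take the profile
\begin{equation}
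\Xi=\sqrt\epsilon\;g_\zeta(V)\,\ex^{{\rm i}\omega V}.
\end{equation}
All estimates below are uniform in $\zeta$.

The solution of \eqref{ray} depends smoothly on $(\epsilon,\zeta)$, is even in $\zeta$, and does not depend on $m$. It satisfies $r=r_++O(\epsilon)$, so $r>0$ for small $\epsilon$. By \eqref{Jeq}, $J$ is non-decreasing and
\begin{equation}
J(1)=4m\omega\,\epsilon\int_0^1r\,g_\zeta^2\,\dd V .
\end{equation}
The function $\epsilon\mapsto\epsilon\int rg_\zeta^2\,\dd V$ vanishes at $\epsilon=0$ and has derivative $r_+$ there. It therefore has positive derivative on an interval $[0,\epsilon_0]$ that is independent of $\zeta$ and $m$. For all large $m$, there is then a unique $\epsilon(\zeta)$ in this interval with $J(1)=2r_+^2/\ell$. It is continuous and even in $\zeta$, and
\begin{equation}
\epsilon(\zeta)=\frac{r_+}{2\omega\ell m}\big(1+O(1/m)\big).
\end{equation}
We make this choice of $\epsilon$.

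Now consider $Z$. Integrating \eqref{ray} gives $r'(0)=2\epsilon r_+(\omega^2+\|g_\zeta'\|_{L^2}^2)(1+O(1/m))$, and so
\begin{equation}
Z(0)\le-\frac m{4\omega\ell}\cdot\frac{1+\ell^2/r_+^2}{1+\Gamma/\omega^2}+O(1).
\end{equation}
The first and last terms on the right of \eqref{Zeq} are bounded independently of $m$, since $0\le J\le2r_+^2/\ell$. The middle term is non-negative, and its integral over $[0,1]$ is $m/(4\omega\ell)+O(1)$. Hence, on the whole segment,
\begin{equation}
Z\le-\frac m{4\omega\ell}\bigg(\frac{1+\ell^2/r_+^2}{1+\Gamma/\omega^2}-1\bigg)+O(1).
\end{equation}
By \eqref{freq} this is negative for every $\zeta$ once $m$ is large enough.

Fix such an $m$. We deal with the last condition in \eqref{glue} by the argument of \cite{KU}. Since $r>0$ and $r'(0)>0$, the transport equations define a continuous map
\begin{equation}
S^{2k}\to\mathbb C^k\cong\mathbb R^{2k},\qquad \zeta\mapsto\big(\partial_U\Xi(1),\dots,\partial_U^k\Xi(1)\big).
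\end{equation}
Replacing $\zeta$ by $-\zeta$ changes the sign of the profile. The field equations and the AdS$_3$ data are invariant under $\Phi\to-\Phi$, so this map is odd. By the Borsuk--Ulam theorem it vanishes for some $\zeta$. The corresponding profile satisfies all of \eqref{glue}. \hfill$\square$

\section{Discussion}\label{sec:disc}

\subsection{Summary}

Under the dominant energy condition, a 3d black hole that contains a trapped circle cannot become extremal BTZ in finite time, whatever the sign of $\tin$ on the final cross-section. It can become extremal in infinite time, and the threshold for the decay of its surface gravity is $2/v$. If one starts from AdS$_3$ instead of a trapped circle, an extremal horizon of any size can be reached in finite time.

\subsection{Thermodynamic interpretation}

With temperature $\kappa/2\pi$, Corollary \ref{cor} says that the black hole cannot cool faster than $1/(\pi v)$. This coefficient is independent of $G$, $\ell$, $r_+$ and the initial state.

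The bound \eqref{boundB} gives a trade-off between time and entropy. On an axisymmetric horizon with $r\tin=-2$, Theorem \ref{thm:bps}(a) gives $|\chi|<1/\ell$. The integrand in \eqref{boundB} is then at most $\sqrt{2\,\dd r/\dd v}/\ell$. By the Cauchy--Schwarz inequality, the increase $\Delta{\cal S}$ in the entropy ${\cal S}=\pi r/(2G)$ obeys
\begin{equation}
v\,\Delta{\cal S}\ \ge\ \frac{\pi\ell^2}{4G}\,\log^2\frac{c}{\cE(S_v)}\qquad{\rm whenever}\quad\cE(S_v)\le c .
\end{equation}
This has the form of the dissipation bound of finite-time thermodynamics \cite{SB}. Quantitative versions of the Third Law for quantum systems are derived in \cite{MO}.

\subsection{Matter models and boundary conditions}

Theorem \ref{thm:main}, like the Third Law of \cite{MRS}, holds for arbitrary matter obeying the dominant energy condition and for arbitrary boundary conditions. Theorem \ref{thm:sharp} shows that it is sharp within that class. The function $f$ in \eqref{ansatz} contains a term proportional to $r/v$, so our examples do not obey the Brown--Henneaux falloff conditions \cite{BH} at any finite time. In a dual CFT we would expect this to correspond to sources that are switched off only asymptotically. We have not determined whether an asymptotic violation is possible with reflecting boundary conditions, or for a massless scalar field. We also leave open the borderline case $v\kappa\to2$.

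\end{document}
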